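\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sym}{Sym}

\title{An Asymptotic Formula for the Kazhdan--Lusztig Polynomials of Partial Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a product formula which determines, up to a factor $\exp(o(n\log n))$, the value at $1$ of every parabolic Kazhdan--Lusztig polynomial of a variety of flags in $\mathbb C^n$ with a fixed number of steps. Its factors are obtained by matching brackets in the two-letter subwords of a word. We deduce that, to the same precision, the intersection cohomology Betti numbers of every Schubert variety in such a flag variety count tuples of Dyck partitions.
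\end{abstract}

\tableofcontents

\section*{Introduction}

Kazhdan and Lusztig showed that the local intersection cohomology of Schubert varieties is computed by a recursion in the Hecke algebra \cite{KL1,KL2}. This recursion involves so much cancellation that it hides even the order of magnitude of its output. Replacing it by a positive, non-recursive rule is one of the oldest problems in the subject.

For Grassmannians the problem is solved. Lascoux and Sch\"utzenberger \cite{LS} found a rule in terms of labeled trees, Zelevinsky \cite{Zel} explained it by small resolutions, and Shigechi and Zinn-Justin \cite{SZJ} restated it in terms of Dyck partitions. Patimo \cite{Pat} then constructed bases of the intersection cohomology indexed by Dyck partitions, and raised the question of passing to other parabolic subgroups in type $A$.

Much less is known for those. There are positive rules for special classes of permutations \cite{Las,BW}, and there are general formulas with signs \cite{Bre}. Singular light leaves \cite{EKLP} give bases for morphisms between singular Bott--Samelson bimodules, but do not isolate the intersection cohomology. The first case after the Grassmannian, which corresponds to $\mathfrak{sl}_3$, is already intricate. Webs no longer give the dual canonical basis \cite{KK}, and the $\mu$-coefficients grow exponentially \cite{GLTV}. Experimental data on the size of Kazhdan--Lusztig polynomials can be found in \cite{LTV}.

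We show that a simple rule nevertheless holds to first order, for all parabolic subgroups with a fixed number $r$ of blocks and for all pairs of Schubert cells. The cells are indexed by words of length $n$ in the letters $1,\ldots,r$. Let $x\leq w$ be two words. For each pair of letters $i<k$, read $k$ as an opening bracket and $i$ as a closing bracket in $w$, and call the matched pairs \emph{arcs}. An arc $a$ has a length, and a capacity which measures how far $w$ lies above $x$ at $a$ (Definition~\ref{arcs}). Our main result, Theorem~\ref{main}, states that
\[
P_{x,w}(1)=\exp\Big(O\big(n\sqrt{\log n\log\log n}\big)\Big)\prod_{a}\max\Big\{1,\frac{\capa(a)}{\len(a)}\Big\},
\]
with an implied constant depending only on $r$. The logarithm of the product can be of order $n\log n$. At the most singular point it is of this order for almost every Schubert variety, as soon as two of the blocks have size proportional to $n$ (Corollary~\ref{typical}).

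The formula has a geometric reading. Each two-letter subword of $w$ defines a Schubert variety in a Grassmannian. The product of these $\binom r2$ varieties has the same dimension as the Schubert variety $X_w$. We prove that it also has the same intersection cohomology Betti numbers, in every degree, up to the error above (Theorem~\ref{dyck}). Thus tuples of Dyck partitions give the size of a basis of $IH^\bullet(X_w)$ to first order.

The closest earlier result is the inequality of Billey and Braden \cite{BB}. It bounds $P_{x,w}(1)$ from below by a product over \emph{disjoint} subwords, whereas here each position belongs to $r-1$ subwords. To gain the missing factors we first treat periodic words. We do so by combining the positivity theorem behind \cite{BB} with repeated use of the Desnanot--Jacobi identity. We then show that the contributions of different length scales multiply. The upper bound comes from convolutions in the style of Zelevinsky's resolutions, which we make efficient at each scale by means of crystal operators.

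Our formula is not exact, and we do not construct a basis. The number $r$ is fixed, so we claim nothing about full flag varieties of growing rank.

\section{Parabolic Kazhdan--Lusztig polynomials}

We fix $r\geq2$. All implied constants depend only on $r$. We write $\log^+y=\log\max\{1,y\}$.

Let $u=u_1\cdots u_n$ be a word in the letters $1,\ldots,r$. Its \emph{content} is the sequence of multiplicities $m_i(u)$. We denote by $\ell(u)$ its number of inversions and by $u|_S$ its subword on a set $S$ of positions. Put
\[N^u_j(p)=\#\{p'\leq p\mid u_{p'}\leq j\}\qquad(0\leq j\leq r,\ 0\leq p\leq n).\]
We write $x\leq w$ if $x$ and $w$ have the same content and $N_j^x(p)\geq N^w_j(p)$ for all $j,p$. This is the Bruhat order. The Schubert variety
\[X_w=\{F_1\subseteq\cdots\subseteq F_r=\mathbb C^n\mid \dim F_j=N^w_j(n),\ \dim (F_j\cap\mathbb C^p)\geq N^w_j(p)\text{ for all }j,p\}\]
has dimension $\ell(w)$.

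A \emph{lift} of $u$ is a permutation $\sigma\in S_n$ such that $\sigma(p)<\sigma(p')$ whenever $u_p<u_{p'}$. Let $\hat u$ be the longest lift. If $x$ and $w$ have the same content, the parabolic Kazhdan--Lusztig polynomial is $P_{x,w}=P_{\sigma,\hat w}$, where $\sigma$ is any lift of $x$. Otherwise we set $P_{x,w}=0$. We abbreviate
\[P(x,w)=P_{x,w}(1),\qquad M(w)=\max_xP(x,w).\]
We have $P(x,w)\neq0$ if and only if $x\leq w$. If $w$ is weakly decreasing on an interval of positions, then permuting the letters of $x$ in this interval does not change $P(x,w)$. By \cite[Corollary 3.7]{BM},
\begin{equation}\label{mono}
x\leq x'\implies P(x,w)\geq P(x',w).
\end{equation}
In particular $M(w)$ is attained at the increasing rearrangement of $w$.

\begin{theorem}[{\cite[Theorem 4 and its proof]{BB}}]\label{BB}
Let $(S_a)$ be a partition of $\{1,\ldots,n\}$ and $W'=\prod_a\Sym(S_a)$. Let $\phi:S_n\to W'$ record the patterns of a permutation on the sets $S_a$, and let $P'$ denote the Kazhdan--Lusztig polynomials of $W'$. For $\omega,\sigma_0\in S_n$ there are integers $c_y\geq0$ such that
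\[P_{\sigma,\omega}(1)=\sum_{y\in W'}c_y\,P'_{\phi(\sigma),y}(1)\qquad\text{for all }\sigma\in\sigma_0W'.\]
If $\omega\in\sigma_0W'$, then $c_{\phi(\omega)}=1$.
\end{theorem}

If $x|_{S_a}$ and $w|_{S_a}$ have the same content for all $a$, then $x$ has a lift in $\hat wW'$. Hence in this case
\begin{equation}\label{super}
P(x,w)\geq\prod_aP(x|_{S_a},w|_{S_a}).\qquad\text{In particular}\quad M(w)\geq\prod_aM(w|_{S_a}).
\end{equation}
The second inequality holds for any family of disjoint sets $S_a$.

\subsection{Positive elements}

We work in the $\mathbb Q$-vector space spanned by words, in any finite ordered alphabet. Put $C_w=\sum_xP(x,w)\,x$, and call \emph{positive} the non-negative combinations of the $C_w$. We write $f\preceq g$ if every word has a non-negative coefficient in $g-f$. By unitriangularity, if $f$ is positive, is supported on words $\leq w$, and contains the word $w$ with coefficient $c$, then $cC_w\preceq f$.

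If we identify a word with the sum of its lifts, then $C_w$ becomes the Kazhdan--Lusztig basis element of $\hat w$ at $q=1$. The structure constants of this basis are non-negative \cite{Spr}. Therefore the following operations preserve positivity.
\begin{enumerate}
\item[(a)] Averaging over all permutations of an interval of positions.
\item[(b)] Identifying two consecutive letters of the alphabet.
\item[(c)] The operator $T^\downarrow_{j,m}$ which changes $m$ letters $j+1$ into $j$ in all possible ways, and the operator $T^\uparrow_{j,m}$ which changes $m$ letters $j$ into $j+1$ in all possible ways.
\end{enumerate}
Indeed, up to positive scalars, (a) and (b) are right and left multiplication by the basis element of the longest element of a Young subgroup. For (c), first split one letter into two consecutive letters in all possible ways. This does not change the element of the group algebra, and we can then apply (b).

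If every letter of $u$ is smaller than every letter of $v$, then $C_{uv}$ is the concatenation of $C_u$ and $C_v$.

\begin{lemma}\label{swap}
Let $x,w$ have the same content. Assume that $x_p\leq j<x_{p+1}$, $w_p\leq j<w_{p+1}$ and $N_j^x(p)=N_j^w(p)$. If $s$ exchanges the positions $p$ and $p+1$, then $P(xs,ws)=P(x,w)$.
\end{lemma}
\begin{proof}
By \cite{KL1}, $C_w(1+s)-C_{ws}$ is a combination of elements $C_z$ with $z<w$. Since $N_j^{xs}(p)<N^w_j(p)$, we have $xs\not\leq w$. Now compare the coefficients of $xs$.
\end{proof}

The $C_w$ are the specialization at $q=1$ of the canonical basis of $(\mathbb C^r)^{\otimes n}$, and the operators in (c) are the divided powers of the Chevalley generators of $\mathfrak{gl}_r$ \cite{GL,FKK,Bru}. The crystal of this basis is the $n$-th tensor power of the crystal of $\mathbb C^r$. We need the following standard facts.

\begin{theorem}[\cite{Kas,Lus,Lit}]\label{crystal}
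Consider the Kashiwara operators on words whose colors lie in a given subset of $\{1,\ldots,r-1\}$.
\begin{enumerate}
\item[i)] If $u'$ is obtained from $u$ by the $m$-th power of an operator of color $j$, then $C_{u'}$ occurs with a positive integer coefficient in $T^\downarrow_{j,m}C_u$ or in $T^\uparrow_{j,m}C_u$.
\item[ii)] Each connected component is the crystal of an irreducible representation of the corresponding Levi subalgebra. Any two of its elements are joined by at most $r^2$ powers of Kashiwara operators.
\item[iii)] A Kashiwara operator acts on a concatenation of words by acting on one of them.
\end{enumerate}
\end{theorem}

\subsection{Products of minors}

Let $(t_{ij})$ be a matrix of variables with $d\leq r$ rows. To a monomial $t^A$ we attach the word $u(A)$ obtained by concatenating the words $d^{A_{dj}}\cdots2^{A_{2j}}1^{A_{1j}}$ for $j=1,2,\ldots$. We define a linear form $\Lambda_A$ on polynomials by
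\[\Lambda_A(t^{A'})=P(u(A'),u(A))\]
if $A'$ and $A$ have the same column sums, and by $\Lambda_A(t^{A'})=0$ otherwise. The \emph{diagonal} of a product of minors is the product of their main diagonal terms. We regard the entries $t_{ij}$ as minors of size one.

The next lemma is an instance of the positivity of the dual canonical basis (cf.\ \cite{Lus,RS}).

\begin{lemma}\label{minors}
For any product of minors $\Pi$ we have $0\leq\Lambda_A(\Pi)\leq M(u(A))$. If the diagonal of $\Pi$ is $t^A$, then $\Lambda_A(\Pi)=1$.
\end{lemma}
\begin{proof}
We can assume that the monomials of $\Pi$ have the same row and column sums as $A$. Divide the positions $1,\ldots,n$ into consecutive intervals according to the column sums, and the values $1,\ldots,n$ according to the row sums. Give each minor one position for each of its columns and one value for each of its rows, using every position and every value once. Let $S_a$ be the set of positions of the $a$-th minor, and let $\sigma_0$ map $S_a$ increasingly onto its set of values. Let $\omega$ be the longest lift of $u(A)$. By Theorem~\ref{BB},
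\[\Lambda_A(\Pi)=\sum_{\sigma\in\sigma_0W'}\operatorname{sgn}(\phi(\sigma))P_{\sigma,\omega}(1)=c_{\mathrm{id}},\]
because $\sum_z\operatorname{sgn}(z)P'_{z,y}(1)=0$ for $y\neq\mathrm{id}$. Moreover $0\leq c_{\mathrm{id}}\leq P_{\sigma_0,\omega}(1)\leq M(u(A))$.

Assume that the diagonal of $\Pi$ is $t^A$. Among the terms of a minor, the diagonal one is the only one that maximizes the number of factors in every north-west submatrix. Hence all other terms $t^{A'}$ of $\Pi$ satisfy $u(A')\not\leq u(A)$, and $\Lambda_A(\Pi)=1$.
\end{proof}

\section{Arcs for partial flag varieties}

Let $x\leq w$ be words of length $n\geq3$. We put
\[h_j(p)=N^x_j(p)-N^w_j(p),\qquad \calE=n\sqrt{\log n\log\log n}.\]
Notice that $0\leq h_j(p)\leq n$ and $|h_j(p+1)-h_j(p)|\leq1$. For an interval $B$ of positions we write $m_i(B)=m_i(w|_B)$.

\subsection{Arcs and capacities}

\begin{definition}\label{arcs}
Let $i<k$. In $w$, read each $k$ as an opening bracket and each $i$ as a closing bracket, and ignore the other letters. An \emph{arc of type $(i,k)$} is a pair $a=(p,p')$ of positions $p<p'$ carrying matched brackets. Its \emph{length} and \emph{capacity} are
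\[\len(a)=p'-p,\qquad\capa(a)=\min_{i\leq j<k}h_j(p).\]
We set $\Psi(x,w)=\sum_a\log^+\big(\capa(a)/\len(a)\big)$, where $a$ runs over the arcs of all types.
\end{definition}

Each position is the left end of fewer than $r$ arcs, so there are at most $rn$ arcs.

\begin{example}
The word $321321$ has the arcs $(2,3),(5,6)$ of type $(1,2)$, the arcs $(1,2),(4,5)$ of type $(2,3)$, and the arcs $(1,3),(4,6)$ of type $(1,3)$. More generally, $w=(321)^k$ has $3k$ arcs, all of length at most $2$. For $x=1^k2^k3^k$ we get $\Psi(x,w)=3k\log k+O(k)$.
\end{example}

\begin{lemma}\label{brackets}
Let an interval $B$ be divided into intervals $B_b$ of length at most $L$. The number $\alpha$ of arcs of type $(i,k)$ contained in $B$ satisfies
\[\sum_b\min\{m_i(B_b),m_k(B_b)\}-L\leq\alpha\leq\min\{m_i(B),m_k(B)\}.\]
\end{lemma}
\begin{proof}
The second inequality is clear. Consider the path over $B$ which goes up at each $k$ and down at each $i$. The number $U$ of brackets left unmatched in $B$ is the descent from the start of the path to a minimum, plus the ascent from there to its end. Discarding the interval $B_b$ which contains this minimum, we find $\sum_b|m_i(B_b)-m_k(B_b)|\geq U-L$. We conclude since $m_i(B)+m_k(B)=2\alpha+U$.
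\end{proof}

\subsection{Periodic words}

A \emph{packet} on a set of letters is a word in which each of these letters occurs exactly once.

\begin{prop}\label{packets}
If $u$ is a concatenation of $N$ packets on the same set of $d$ letters, then
\[\log M(u)\geq\binom d2N\log N-O\big(N\log\log(N+2)\big).\]
\end{prop}
\begin{proof}
We can assume that the letters are $1,\ldots,d$, that $d\geq2$ and that $N$ is large. Let $Q=\lceil\log N\rceil$, let $G$ be a positive integer to be chosen later, and put $J=(Q+d)G$. We use a matrix of variables with $d$ rows and $J+d$ columns.

\emph{Step 1: expanding an entry.}
Let $\Delta_e(j)$ be the minor with rows $1,\ldots,e$ and columns $j,\ldots,j+e-1$, and let $\Delta_0=1$. Fix a row $i$. For $e\leq i$, let $\Delta'_e(j)$ be the minor with the same columns and with rows $1,\ldots,e-1,i$. For $e<i$ the Desnanot--Jacobi identity gives
\[\Delta_e(j)\Delta'_e(j+1)-\Delta_e(j+1)\Delta'_e(j)=\Delta'_{e+1}(j)\Delta_{e-1}(j+1).\]
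In terms of $\varphi_e=\Delta'_e/\Delta_e$, this reads
\[\varphi_e(j+1)=\varphi_e(j)+y_e(j)\varphi_{e+1}(j),\qquad y_e(j)=\frac{\Delta_{e+1}(j)\Delta_{e-1}(j+1)}{\Delta_e(j)\Delta_e(j+1)}.\]
We have $\varphi_i=1$ and $t_{ij}=\Delta_1(j)\varphi_1(j)$. Iterating, we obtain for $j_0\leq J$ the following expansion, familiar from the theory of total positivity (cf.\ \cite{BFZ}):
\begin{equation}\label{expand}
t_{ij_0}=\Delta_1(j_0)\sum_{e=1}^{i}\ \sum_{j_0>j_1>\cdots>j_{e-1}\geq1}y_1(j_1)\cdots y_{e-1}(j_{e-1})\,\varphi_e(1).
\end{equation}
Every denominator is a product of distinct minors $\Delta_e(j)$ with $e<d$ and $j\leq J$. So, if a product of minors $\Pi$ contains each of these minors, then \eqref{expand} writes $t_{ij_0}\Pi$ as a sum of products of minors.

We keep track only of the terms with $e=i$, which are indexed by chains $j_0>\cdots>j_{i-1}$. Such a term changes the exponent of $\Delta_e(j)$ by
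\begin{equation}\label{change}
[j=j_{e-1}]+[j=j_{e+1}+1]-[j=j_e]-[j=j_e+1].
\end{equation}
Here a bracket is $1$ if its condition holds and $0$ otherwise, and brackets involving a subscript $\geq i$ are omitted.

\emph{Step 2: many expansions with the same result.}
Divide the columns into segments $I_a=\{(a-1)G+1,\ldots,aG\}$. A \emph{round of type $i$} consists of multiplying, one at a time, by the $QG$ entries $t_{ij_0}$ with $j_0\in I_{i+1}\cup\cdots\cup I_{i+Q}$, and choosing a chain for each of them. We require that $j_e$ always lies in the segment immediately to the left of the one containing $j_{e-1}$. We also require that, for each $e$, the $QG$ indices $j_e$ are distinct.

There are $(G!)^{Q(i-1)}$ such choices. In each of them $j_e$ runs exactly once through $I_{i-e+1}\cup\cdots\cup I_{i-e+Q}$, so they all have the same effect on the exponents. During a round, no exponent falls more than $2$ below its value at the start of the round. Call $j$ \emph{inner} if $dG+2\leq j\leq QG$. For inner $j$, by \eqref{change}, a complete round raises the exponent of $\Delta_i(j)$ by one, lowers that of $\Delta_{i-1}(j)$ by one, and leaves the other $\Delta_e(j)$ unchanged.

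We start from
\[\Pi_0=\prod_{e=1}^{d-1}\prod_{j=1}^J\Delta_e(j)^{\kappa(j)},\qquad\kappa(j)=\begin{cases}3&\text{if $j$ is inner,}\\2dQ+1&\text{otherwise.}\end{cases}\]
We perform $Q$ rounds of type $1$, then $Q$ rounds of type $2$, and so on up to type $d$. For $e<d$ and inner $j$, the exponent of $\Delta_e(j)$ is at least $3$ at the start of each round. For the other $j\leq J$, it loses at most $2dQ$ in total. So all these exponents stay positive, and Step 1 always applies. We obtain an identity
\[\Pi_0\cdot(\text{a monomial})=R\,\Pi_1+(\text{a sum of products of minors}),\qquad R=(G!)^{Q^2\binom d2},\]
where $\Pi_1$ is the common result of all our choices. Let $t^A$ be the diagonal of $\Pi_1$. Applying $\Lambda_A$ and Lemma~\ref{minors}, we get $M(u(A))\geq R$.

\emph{Step 3: embedding in $u$.}
In $\Pi_1$ the exponent of $\Delta_d(j)$ is at most $Q$. For $e<d$, the exponent of $\Delta_e(j)$ is $3$ if $j$ is inner, and $O(Q)$ for the remaining $O(G)$ values of $j$. Thus all entries of $A$ are $O(Q)$, and outside $O(G)$ columns they are at most $Q+3d$. It follows that $u(A)$ is a subword of
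\[v=\big(d^{\,Q+c}\cdots2^{\,Q+c}1^{\,Q+c}\big)^{(Q+c)G}\]
for some positive integer $c$ depending only on $r$. By \eqref{super}, $M(v)\geq R$.

Now choose $G=\lfloor N/(d(Q+c+1)^2)\rfloor$. Group the packets of $u$ into bundles of $Q+c$ consecutive packets. There are at least $d(Q+c)G+d$ bundles. For $0\leq a<d$ we obtain a copy of $v$ in $u$ by taking its $s$-th run of equal letters from the bundle number $s+a$. Different values of $a$ take different letters from any given bundle, so these $d$ copies are disjoint. By \eqref{super},
\[\log M(u)\geq d\log R\geq\binom d2dQ^2G(\log G-1).\]
We conclude because $dQ^2G\geq N-O(N/Q)$ and $\log G\geq\log N-O(\log Q)$.
\end{proof}

\subsection{Blocks and cuts}

From now on we assume that $n$ is large. Let
\[K=\Big\lceil\exp\sqrt{\log n\log\log n}\Big\rceil,\qquad L_\nu=K^\nu,\]
and let $\nu_*$ be the least integer with $L_{\nu_*}\geq n$. Then $\nu_*\leq K$, and both $n\log K$ and $n\nu_*\log\log n$ are $O(\calE)$.

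\begin{definition}
The \emph{blocks of level $\nu$} are obtained by dividing $\{1,\ldots,n\}$, from the left, into intervals of length $L_\nu$. The last one may be shorter. The \emph{children} of a block of level $\nu$ are the blocks of level $\nu-1$ that it contains.

An index $1\leq j<r$ is a \emph{cut} of a block $B$ of level $\nu$ if $h_j(p)<2L_{\nu+1}$ for some $p\in B$. Separating $j$ from $j+1$ for each cut $j$ divides the alphabet into intervals, called the \emph{groups} of $B$. We write $i\sim_Bk$ if $i<k$ lie in the same group.
\end{definition}

A cut of a block is also a cut of every block containing it. If $j$ is a cut of $B$, then $h_j\leq3L_{\nu+1}$ on $B$. If $i\sim_Bk$ for some pair, then $2L_{\nu+1}\leq n$. We put
\[\Phi(B)=\sum_{i\sim_Bk}\min\{m_i(B),m_k(B)\},\qquad\Phi^-(B)=\sum_{i\sim_Bk}\ \sum_{B'\text{ child of }B}\min\{m_i(B'),m_k(B')\}.\]
Below, $\sum_B$ denotes the sum over all blocks of levels $1,\ldots,\nu_*$.

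\begin{lemma}\label{compare}
We have
\[\log K\sum_B\Phi(B)-O(\calE)\leq\Psi(x,w)\leq\log K\sum_B\Phi^-(B)+O(\calE).\]
\end{lemma}
\begin{proof}
Fix $i<k$ and a level $\nu$. Let $\tilde B$ be a block of level $\nu+1$ having a child $B$ with $i\sim_Bk$. Then $h_j\geq L_{\nu+1}$ on $\tilde B$ for $i\leq j<k$. So each arc $a$ of type $(i,k)$ in $\tilde B$ satisfies $\len(a)\leq L_{\nu+1}\leq\capa(a)$. By Lemma~\ref{brackets}, the contribution of $(i,k)$ to $\Phi$ of all the children of $\tilde B$ is at most the number of these arcs plus $L_\nu$. There are at most $2n/L_{\nu+1}$ such blocks $\tilde B$, and an arc is counted for at most $1+\log^+(\capa(a)/\len(a))/\log K$ levels. Hence
\[\sum_B\Phi(B)\leq\frac{\Psi(x,w)}{\log K}+O(n+n\nu_*/K),\]
which gives the first inequality.

For the second, let $a=(p,p')$ be an arc of type $(i,k)$. There are at least $\log^+(\capa(a)/\len(a))/\log K-5$ levels $\nu$ such that $K\len(a)\leq L_{\nu-1}$ and $3L_{\nu+1}\leq\capa(a)$. For such $\nu$, the block $B$ of level $\nu$ containing $p$ has $i\sim_Bk$. Moreover $a$ lies in a child of $B$, unless $p$ is among the last $L_{\nu-1}/K$ positions of a block of length $L_{\nu-1}$. This excludes at most $rn/K$ arcs at each level. By Lemma~\ref{brackets}, $\Phi^-(B)$ is at least the number of arcs which lie in a child of $B$ and whose type satisfies $i\sim_Bk$. The claim follows.
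\end{proof}

\subsection{Structure of the proof}

\begin{theorem}\label{main}
For all words $x\leq w$ of length $n\geq3$ in $r$ letters we have
\[\log P_{x,w}(1)=\sum_a\log^+\frac{\capa(a)}{\len(a)}+O\big(n\sqrt{\log n\log\log n}\big),\]
where the implied constant depends only on $r$.
\end{theorem}

We deduce the theorem from two estimates, both proved by induction on the level.

\begin{prop}\label{lower}
We have $\log P(x,w)\geq\log K\sum_B\Phi^-(B)-O(\calE)$.
\end{prop}

\begin{prop}\label{upper}
We have $\log P(x,w)\leq\log K\sum_B\Phi(B)+O(\calE)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
For large $n$, combine Propositions~\ref{lower} and~\ref{upper} with Lemma~\ref{compare}. Only finitely many pairs of words remain.
\end{proof}

The inductive step for the lower bound is Lemma~\ref{sorting}. It removes the structure of $w$ inside a block and extracts a factor, which we estimate by Proposition~\ref{packets}. The inductive step for the upper bound is Lemma~\ref{step}, which assembles a block from its children.

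\subsection{The proofs of the inductive steps}

We begin with the lower bound.

\begin{lemma}\label{sorting}
Let $B$ be an interval of positions and $g$ an interval of letters. Let $y,v$ be words with the same content. Assume that $N^y_j=N^v_j$ on $B\cup\{\min B-1\}$ for $j=\min g-1$ and for $j=\max g$. Let
\[S=\{p\in B\mid v_p\in g\}=\{p\in B\mid y_p\in g\}.\]
Let $y^-$ be obtained from $y$ by sorting $y|_S$ increasingly, and $v^+$ from $v$ by sorting $v|_S$ decreasingly. Then
\[P(y^-,v)\geq r^{-|S|}\,M(v|_S)\,P(y,v^+).\]
\end{lemma}
\begin{proof}
Divide the letters into three classes: those below $g$, those in $g$, and those above $g$. The four words $y,y^-,v,v^+$ have the same sequence of classes on $B$, and the same functions $N_j$ there for the two indices $j$ above. Exchange, in all four words, two adjacent positions of $B$ of different classes. This preserves the hypotheses and the subword $v|_S$. By Lemma~\ref{swap}, it also preserves both sides of the inequality. So we can assume that $S$ is an interval.

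Let $f$ be the average of $C_v$ over the permutations of $S$. It is positive and supported on words $\leq v^+$. The coefficient of $v^+$ in $f$ is the average of $P(z,v)$ over the rearrangements $z$ of $v$ on $S$. There are at most $r^{|S|}$ of these, so by \eqref{super} this coefficient is at least $r^{-|S|}M(v|_S)$. Hence $r^{-|S|}M(v|_S)\,C_{v^+}\preceq f$. By \eqref{mono}, the coefficient of $y$ in $f$ is at most $P(y^-,v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
A \emph{cell} of level $\nu$ is a pair $(B,g)$, where $B$ is a block of level $\nu$ and $g$ is a group of $B$. In any word, we identify the cell with the set of positions of $B$ carrying a letter of $g$. Rearranging the letters in this cell can change $N_j(p)$ only if $j$ is not a cut of $B$ and $\min B\leq p<\max B$.

Put $w^0=w$. For $\nu=1,\ldots,\nu_*$, obtain $w^\nu$ from $w^{\nu-1}$ by sorting each cell of level $\nu$ decreasingly. Then put $x^{\nu_*+1}=w^{\nu_*}$. For $\nu=\nu_*,\ldots,1$, obtain $x^\nu$ from $x^{\nu+1}$ by sorting each cell of level $\nu$ increasingly.

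We first check that $x\leq x^1$. Fix $j$ and $p$. If $j$ is a cut of every block of positive level containing $p$, then $N_j(p)$ never changes. Otherwise, let $B$ be the block of highest level which contains $p$ and of which $j$ is not a cut. Then $N_j(\min B-1)$ and $N_j(\max B)$ never change. So $N^{x^1}_j(p)-N^w_j(p)\leq|B|\leq h_j(p)$, as required.

Next, $x^{\nu+1}$ is obtained from $w^{\nu-1}$ by rearrangements in cells of level at least $\nu$. If $B$ has level $\nu$ and $j$ is a cut of $B$, such rearrangements preserve $N_j$ on $B\cup\{\min B-1\}$. We can therefore apply Lemma~\ref{sorting} to the cells of level $\nu$, one after the other. We get
\[P(x^\nu,w^{\nu-1})\geq r^{-n}\,P(x^{\nu+1},w^\nu)\prod_{(B,g)\text{ of level }\nu}M\big(w^{\nu-1}|_{(B,g)}\big).\]
Since $P(x,w)\geq P(x^1,w^0)$ and $P(x^{\nu_*+1},w^{\nu_*})=1$, we obtain
\begin{equation}\label{chain}
\log P(x,w)\geq\sum_{\nu=1}^{\nu_*}\ \sum_{(B,g)\text{ of level }\nu}\log M\big(w^{\nu-1}|_{(B,g)}\big)-O(n\nu_*).
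\end{equation}

Consider a cell $(B,g)$ of level $\nu$ with $|g|\geq2$. Each child $B'$ of $B$ has the same content in $w^{\nu-1}$ as in $w$. For $1\leq s\leq L_{\nu-1}$, let $I_s(B')=\{i\in g\mid m_i(B')\geq s\}$. The $s$-th occurrences of these letters in $B'$ form a packet, and
\[\sum_s\binom{|I_s(B')|}2=\sum_{i<k\text{ in }g}\min\{m_i(B'),m_k(B')\}.\]
For a subset $I\subseteq g$, let $N_{s,I}\leq K$ be the number of children with $I_s(B')=I$. The corresponding packets form a subword to which Proposition~\ref{packets} applies. These subwords are disjoint, there are at most $2^rL_{\nu-1}$ of them, and $N\log N\geq N\log K-K$ for all $N\geq0$. Hence \eqref{super} gives
\[\log M\big(w^{\nu-1}|_{(B,g)}\big)\geq\log K\sum_{B'}\sum_{i<k\text{ in }g}\min\{m_i(B'),m_k(B')\}-O(L_\nu\log\log n).\]
There are $O(n/L_\nu)$ such cells of level $\nu$, because their existence forces $L_\nu\leq n$. Substituting in \eqref{chain} completes the proof.
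\end{proof}

We turn to the upper bound. Let $y$ and $z$ be words, and put $m_i=m_i(z)$. Write $y$, followed by $|z|$ empty positions. We call these the \emph{left part} and the \emph{right part}. For $i=1,\ldots,r$, in this order, perform the following \emph{pass}.
\begin{itemize}
\item Write the letter $r$ in the positions of the right part where $z$ has the letter $i$.
\item For $k=r,r-1,\ldots,i+1$, choose $m_i$ of the letters $k$ now present, in either part, and change them into $k-1$. We call this the \emph{step $(i,k)$}.
\end{itemize}
Let $\calG(y,z)$ be the sum of the outcomes over all possible choices. We extend $\calG$ bilinearly.

\begin{lemma}\label{merge}
\begin{enumerate}
\item[i)] Every outcome $o$ satisfies $o\leq yz$.
\item[ii)] If $i\leq j<k$, the number $\sigma_{ik}$ of letters of the left part chosen in the step $(i,k)$ is at most $N^o_j(|y|)-N^y_j(|y|)$.
\item[iii)] For all words $u,v$ we have $C_{uv}\preceq\calG(C_u,C_v)$.
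\end{enumerate}
\end{lemma}
\begin{proof}
The word $o$ has the content of $yz$. In the left part letters only decrease, so $N^o_j\geq N^{yz}_j$ there. Let $j<r$. A letter can pass from $j+1$ to $j$ only during the first $j$ passes. So if a position of the right part has a letter $\leq j$ in $o$, then it also has one in $z$. Counting from the right end, we obtain i).

Put $\delta=N^o_j(|y|)-N^y_j(|y|)$. The right part of $o$ has $\sum_{i\leq j}m_i-\delta$ letters $\leq j$. Each of them was changed from $k$ to $k-1$ during the first $j$ passes. The number of such changes in the right part is $\sum_{i\leq j}(m_i-\sigma_{ik})$. Hence $\sum_{i\leq j}\sigma_{ik}\leq\delta$, which gives ii).

For iii), write $v$ in a second alphabet $1'<\cdots<r'$ placed above the first. The concatenation of $C_u$ and $C_v$ is then positive. The $i$-th pass identifies $i'$ with $r$, which are consecutive letters at that time, and then applies operators $T^\downarrow$. So $\calG(C_u,C_v)$ is positive. By i), it is supported on words $\leq uv$. The word $uv$ occurs in $\calG(u,v)$, as we see by always choosing the newly written letters.
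\end{proof}

Let $B$ be a block and let $u$ be a word indexed by $B$. We count $N_j$ from the beginning of $B$. Call a word $z$ \emph{admissible} for $(B,u)$ if $N^z_j(p)-N^u_j(p)\leq h_j(p)$ for all $p\in B$ and all cuts $j$ of $B$. Put
\[D_B(u)=\sum_{z\text{ admissible}}P(z,u).\]
For a block of level $0$ we have $D_B(u)=1$. For the block $B$ of level $\nu_*$ we have $P(x,w)\leq D_B(w)$.

\begin{lemma}\label{step}
Let $B$ have level $\nu\geq1$ and children $B_1,\ldots,B_s$. Put $L=L_{\nu-1}$ and
\[\eta(B)=\sum_{j\text{ cut of }B}\ \sum_{b<s}\min\{L,h_j(\max B_b)\}.\]
Then
\[\log D_B(w|_B)\leq\sum_b\log D_{B_b}(w|_{B_b})+\big(\Phi(B)+r^2\eta(B)\big)\log K+O(sL).\]
\end{lemma}
\begin{proof}
Consider the crystal whose colors are the indices that are not cuts of $B$. Operators of these colors, and the corresponding $T^\downarrow$ and $T^\uparrow$, preserve $N_j$ for every cut $j$ of $B$. The latter send a word to a sum of at most $2^{|B|}$ words. By Theorem~\ref{crystal} i) and ii),
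\begin{equation}\label{cheap}
D_B(u')\leq2^{r^2|B|}D_B(u)\qquad\text{if $u$ and $u'$ lie in the same component.}
\end{equation}
The cuts of $B_b$ are cuts of $B$, so the same inequality holds for $D_{B_b}$, with $|B_b|$ in place of $|B|$.

Let $u$ be the extremal element in the component of $w|_B$ whose content is weakly increasing on each group. The content of $w|_B$ lies in the convex hull of the permutations of the content of $u$ within the groups. The function $\sum_{i\sim_Bk}\min\{m_i,m_k\}$ is concave and invariant under these permutations. Therefore
\begin{equation}\label{concave}
\sum_{i\sim_Bk}m_i(u)=\sum_{i\sim_Bk}\min\{m_i(u),m_k(u)\}\leq\Phi(B).
\end{equation}
By Theorem~\ref{crystal} iii), the word $u^b=u|_{B_b}$ lies in the component of $w|_{B_b}$. In view of \eqref{cheap}, it is enough to prove the lemma with $u$ and $u^b$ in place of $w|_B$ and $w|_{B_b}$.

Apply Lemma~\ref{merge} iii) repeatedly, appending $u^2,\ldots,u^s$ to $u^1$. This bounds $D_B(u)$ by a sum over tuples of words $(z^1,\ldots,z^s)$. The summand is $\prod_bP(z^b,u^b)$ times the number of sequences of choices whose final outcome $o$ is admissible for $(B,u)$. By Lemma~\ref{merge} i) we have $o\leq z^1\cdots z^s$. So only tuples in which each $z^b$ is admissible for $(B_b,u^b)$ contribute.

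It remains to count the choices. Consider the step $(i,k)$ performed while appending $z^b$. If at most $\sigma$ letters are chosen in the left part, then the number of possibilities is at most
\[2^L\sum_{e\leq\sigma}\binom{KL}e\leq2^LK^\sigma(1+1/K)^{KL}\leq6^LK^\sigma.\]
If $i\sim_Bk$, we take $\sigma=m_i(u^b)$. Otherwise $B$ has a cut $j$ with $i\leq j<k$. Appending further words can only increase $N_j(\max B_{b-1})$. So, by Lemma~\ref{merge} ii) and the admissibility of $o$, we can take $\sigma=\min\{L,h_j(\max B_{b-1})\}$. By \eqref{concave}, the sum of the exponents $\sigma$ over all $b,i,k$ is at most $\Phi(B)+r^2\eta(B)$. There are at most $r^2s$ steps, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Sum Lemma~\ref{step} over all blocks. The terms $O(sL)$ contribute $O(n)$ at each level, so
\[\log P(x,w)\leq\log K\sum_B\big(\Phi(B)+r^2\eta(B)\big)+O(n\nu_*).\]
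We claim that $\sum_B\eta(B)=O(n)$. Consider a term $\theta=\min\{L,h_j(\max B_b)\}$ of $\eta(B)$, where $B$ has level $\nu$ and $L=L_{\nu-1}$. The terms with $\theta<L/K$ contribute $O(n/K)$ at each level. If $\theta\geq L/K$, then the last $\lceil\theta/2\rceil$ positions $p$ of $B_b$ satisfy
\[\frac{L}{2K}\leq h_j(p)\leq3K^2L,\]
where the second inequality holds because $j$ is a cut of $B$. For given $p$ and $j$, this happens for at most five levels. So these terms contribute $O(n)$ in total.
\end{proof}

\section{Betti Numbers of the Intersection Cohomology of Schubert Varieties}

We now pass from stalks to global intersection cohomology, with rational coefficients. For a projective variety $X$ and a real number $m\geq0$, put $\beta(X,m)=\sum_{e\leq m}\dim IH^{2e}(X)$. For a word $w$ and a real number $L\geq0$, put
\[\Theta(w,L)=\sum_a\log^+\frac L{\len(a)},\]
where $a$ runs over the arcs of $w$. Multiplying $L$ by a bounded factor changes $\Theta(w,L)$ by $O(n)$.

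\begin{theorem}\label{betti}
For every word $w$ of length $n\geq3$ and every $m\geq0$ we have
\[\log\beta(X_w,m)=\Theta\big(w,\min\{m/n,n\}\big)+O(\calE).\]
In particular $\log\dim IH^\bullet(X_w)=\sum_a\log(n/\len(a))+O(\calE)$.
\end{theorem}
\begin{proof}
Put $c(x)=\ell(w)-\ell(x)$. By \cite{KL2} and Poincar\'e duality, the Poincar\'e polynomial of $IH^\bullet(X_w)$ is $\sum_xq^{c(x)}P_{x,w}(q^{-1})$. The term indexed by $x$ lies in degrees between $c(x)/2$ and $c(x)$. Hence
\begin{equation}\label{sandwich}
\max_{c(x)\leq m}P(x,w)\leq\beta(X_w,m)\leq r^n\max_{c(x)\leq2m}P(x,w),
\end{equation}
where $x$ runs over words $\leq w$. The case $m=0$ is trivial, so let $L=\min\{m/n,n\}>0$.

For the upper bound, let $I(u,v)$ be the number of pairs $p<p'$ with $u_p>v_{p'}$. Then
\[c(x)=\big(I(w,w)-I(w,x)\big)+\big(I(w,x)-I(x,x)\big)=\sum_ph_{w_p-1}(p)+\sum_ph_{x_p}(p-1).\]
An arc with left end $p$ has capacity at most $h_{w_p-1}(p)$, so $\sum_a\capa(a)\leq r\,c(x)$. If $m<n^2$ and $c(x)\leq2m$, we deduce
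\[\Psi(x,w)\leq\Theta(w,L)+\sum_a\frac{\capa(a)}L\leq\Theta(w,L)+2rn.\]
If $m\geq n^2$, then $\Psi(x,w)\leq\Theta(w,n)$ for all $x$. The upper bound follows from \eqref{sandwich} and Theorem~\ref{main}.

For the lower bound we can assume $L\geq1$, since otherwise $\Theta(w,L)=0$. Let $L'=\lfloor L\rfloor$. Divide $w$ from the left into intervals of length $L'$, the last one possibly shorter. Obtain $x$ by sorting each interval increasingly. Then $x\leq w$ and $c(x)\leq nL'\leq m$. We will use that $\sum_{s\leq L'}\log(L'/s)\leq L'$.

An arc which leaves an interval, and starts at its $s$-th position from the right, has length at least $s$. So such arcs contribute $O(n)$ to $\Theta(w,L')$.

Now list the $\alpha$ arcs of type $(i,k)$ inside one interval in the order of their left ends. For $p$ in this interval, $h_j(p)$ is the minimum of two numbers: the number of its letters $>j$ up to $p$, and the number of its letters $\leq j$ after $p$. Hence the $s$-th arc has capacity at least $\min\{s,\alpha+1-s\}$, and the sum of $\log(L'/\capa(a))$ over these arcs is at most $2L'$. Altogether $\Psi(x,w)\geq\Theta(w,L')-O(n)$. We conclude by \eqref{sandwich} and Theorem~\ref{main}.
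\end{proof}

\begin{cor}\label{typical}
Let $w$ be chosen uniformly among the words of content $(n_1,\ldots,n_r)$, where $\sum_in_i=n$. With probability tending to $1$ as $n\to\infty$,
\[\log\dim IH^\bullet(X_w)=\sum_{i<k}\min\{n_i,n_k\}\,\log n+O(\calE).\]
The same estimate holds for $\log M(w)$, and the right-hand side is an upper bound for every $w$.
\end{cor}
\begin{proof}
We have $M(w)\leq\dim IH^\bullet(X_w)\leq r^nM(w)$. The upper bound follows from Theorem~\ref{betti}, since there are at most $\min\{n_i,n_k\}$ arcs of type $(i,k)$.

Divide $w$ into intervals $B$ of length $L=\lceil\log^2n\rceil$, the last one possibly shorter. The variable $m_i(B)$ has mean $|B|n_i/n$ and variance at most $L$. By Markov's inequality, with probability tending to $1$ we have
\[\sum_B\min\{m_i(B),m_k(B)\}\geq\min\{n_i,n_k\}-n/\sqrt{\log n}\qquad\text{for all }i<k.\]
Apply Lemma~\ref{brackets} to unions of $L$ consecutive intervals. We find at least $\min\{n_i,n_k\}-O(n/\sqrt{\log n})$ arcs of type $(i,k)$ and of length at most $L^2$. Now use Theorem~\ref{betti} again.
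\end{proof}

\subsection{Comparison with Dyck partitions}

For $i<k$, let $w[i,k]$ be the subword of $w$ formed by the letters $i$ and $k$. It indexes a Schubert variety in a Grassmannian. We set
\[Y_w=\prod_{i<k}X_{w[i,k]}.\]
Every inversion of $w$ lies in exactly one of these subwords, so $\dim Y_w=\dim X_w$.

By \cite{SZJ,Pat}, the space $IH^\bullet(X_{w[i,k]})$ has a homogeneous basis indexed by the Dyck partitions of type $1$ whose upper boundary is the path of $w[i,k]$. Give each Dyck partition the cohomological degree of its basis vector. By the K\"unneth formula, $\dim IH^{2m}(Y_w)$ is the number of $\binom r2$-tuples of Dyck partitions of total degree $2m$.

\begin{theorem}\label{dyck}
For every word $w$ of length $n\geq3$ in $r$ letters and every integer $0\leq m\leq\ell(w)$ we have
\[\log\dim IH^{2m}(X_w)=\log\dim IH^{2m}(Y_w)+O\big(n\sqrt{\log n\log\log n}\big).\]
\end{theorem}
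\begin{proof}
By Poincar\'e duality we can assume $m\leq\ell(w)/2$. By the hard Lefschetz theorem \cite{BBD}, for $X=X_w$ and for $X=Y_w$ we have $\beta(X,m)/(m+1)\leq\dim IH^{2m}(X)\leq\beta(X,m)$. Moreover
\[\prod_{i<k}\beta(X_{w[i,k]},m/r^2)\leq\beta(Y_w,m)\leq\prod_{i<k}\beta(X_{w[i,k]},m).\]
By Theorem~\ref{betti}, it is therefore enough to compare $\Theta(w[i,k],\min\{m/n',n'\})$, where $n'$ is the length of $w[i,k]$, with the contribution of the arcs of type $(i,k)$ to $\Theta(w,m/n)$. Subwords with $n'<3$ contribute $O(\log n)$ and can be ignored.

The two sums run over the same arcs, of which there are at most $n'$. The ratio between $\min\{m/n',n'\}$ and $m/n$ lies between $n'/n$ and $n/n'$. So replacing one by the other changes the sum by at most $n'\log(n/n')\leq n$.

Finally, let $\len'(a)\leq\len(a)$ be the length of $a$ measured in $w[i,k]$. Let $\alpha_s$ be the number of arcs with $2^s\leq\len'(a)<2^{s+1}$. The arcs passing over a given gap of $w$ are nested, so they have distinct lengths $\len'$, and at most $2^s$ of them belong to this class. Hence the sum of $\len(a)$ over the class is at most $2^sn$. By concavity of the logarithm, the sum of $\log(\len(a)/\len'(a))$ over the class is at most
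\[\alpha_s\log(n/\alpha_s)\leq\alpha_s\log\log n+n/\log n.\]
There are $O(\log n)$ classes, so the total is $O(n\log\log n+n)=O(\calE)$.
\end{proof}

\end{document}
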